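# A short proof of the Collet–Eckmann theorem on stationary heat conduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Collet and Eckmann proved that the stationary Boltzmann equation of their scattering model generates, in the space variable, a local flow of diffeomorphisms near each point of a cone of functions of bounded variation. We give a short proof. It uses the fact that BV is a Banach algebra, a Fourier identity, and the Fredholm alternative. It needs no Lasota–Yorke inequality, Perron–Frobenius theory or eigenvalue perturbation theory. It covers all mass ratios and the whole cone, including data not bounded away from zero.

## 1. The theorem

Particles of mass $m>0$ collide with fixed scatterers of mass $M>0$. Put $\rho=(M-m)/(M+m)\in(-1,1)$. A collision changes the momenta $(p,P)$ into
$$\tilde p=-\rho p+(1-\rho)P,\qquad \tilde P=(1+\rho)p+\rho P .$$
The stationary equations of [1], for the particle flux $F(p,x)$ and the scatterer density $g(P,x)$, are
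$$
\begin{aligned}
\operatorname{sign}(p)\,\partial_xF(p)&=\int\big(F(\tilde p)g(\tilde P)-F(p)g(P)\big)\,dP,\\
0&=\int\big(F(\tilde p)g(\tilde P)-F(p)g(P)\big)\,dp,\qquad \int g\,dP=1 .
\end{aligned}\tag{1}
$$
We take $\operatorname{sign}(0)=1$. Set
$$s=\sqrt{1-\rho^2},\qquad \gamma(t)=\pi^{-1/2}e^{-t^2},\qquad \langle f\rangle=\int f\gamma\,dt .$$
As in [1], we factor out the Maxwellians. We also rescale $P$:
$$y=\sqrt{m/M}\,P,\qquad F(p)=e^{-p^2}v(p),\qquad g(P)\,dP=u(y)\gamma(y)\,dy .$$
Since $m/M=(1-\rho)/(1+\rho)$, the collision becomes
$$(p,y)\mapsto(\tilde p,\tilde y)=(sy-\rho p,\ sp+\rho y).$$
This is an orthogonal reflection, so it is its own inverse and preserves $\gamma(p)\gamma(y)\,dp\,dy$. Define
$$T_vu(y)=\int v(\tilde p)u(\tilde y)\gamma(p)\,dp,\qquad G_vu(p)=\int v(\tilde p)u(\tilde y)\gamma(y)\,dy .$$
Then (1) is equivalent to the pair of equations
$$T_vu=\langle v\rangle u,\qquad\langle u\rangle=1,\tag{2}$$
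$$\partial_xv=\operatorname{sign}(p)\,(G_vu-v).\tag{3}$$

Let $BV$ be the Banach space of real functions of bounded variation on $\mathbb R$, with norm $\sup|f|+\operatorname{Var}f$. Put
$$\Omega=\{v\in BV:\ |v(+\infty)|<\langle v\rangle,\ |v(-\infty)|<\langle v\rangle\},$$
$$\mathcal C=\{v\in\Omega: v\ge0\},\qquad \mathcal C^\circ=\{v\in\Omega:\inf v>0\}.$$
The sets $\Omega$ and $\mathcal C^\circ$ are open in $BV$.

**Theorem.** *Let $m,M>0$.*

**(a)** *For each $v\in\Omega$, equation (2) has exactly one solution $u_v\in BV$. The map $v\mapsto u_v$ is $C^\infty$, and $u_v\ge0$ for $v\in\mathcal C$.*

**(b)** *Let $U=\Omega$ or $U=\mathcal C^\circ$. There are a continuous function $v_0\mapsto x_{v_0}>0$ on $U$ and open neighbourhoods $V_{v_0}\subset U$ of each $v_0\in U$ with the following properties. For each initial value $v\in V_{v_0}$, equation (3), with $u$ given by (a), has a unique $C^1$ solution $x\mapsto\Phi_x(v)\in U$ on $[0,x_{v_0}]$. For each $x$ in this interval, $\Phi_x$ is a $C^\infty$ diffeomorphism of $V_{v_0}$ onto an open subset of $BV$.*

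This contains the main theorem of Collet and Eckmann [1, Theorem 6.3]. Their space $\mathscr F_2$ is $BV$ with the norm $\operatorname{Var}f+\sqrt\pi\langle|f|\rangle$. That norm is equivalent to ours, because
$$\langle|f|\rangle\le\sup|f|\le\langle|f|\rangle+\operatorname{Var}f .$$
Their cone is $\mathcal C$, and their operator $K_v$ is $T_v/\langle v\rangle$ after the rescaling. Their evolution equation is the first line of (1) written in terms of $v$, which is (3). (The display preceding their theorem omits a factor $e^{p^2}$ in the gain term.) Their statement is part (b) with $m<M$, $U=\Omega$, $v_0\in\mathcal C$, and the neighbourhood $V_{v_0}\cap\mathcal C$.

## 2. Previous work and what is new

The only earlier proof I know is the original one. All numbering and comparisons here refer to the April 2008 preprint of [1]. The later papers [2, 3] study the model numerically and through its particle dynamics.

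The core of the proof in [1, §7 and Appendix] is a Lasota–Yorke inequality for $K_v$. Two smooth cutoffs split the kernel into three parts. Differentiation and integration by parts then produce twelve terms, which are estimated with the help of four kernel lemmas. The Ionescu Tulcea–Marinescu theorem, the spectral theory of positivity-improving operators and analytic perturbation theory then give the existence, uniqueness and differentiability of $u_v$.

**The new proof removes all of these steps.** We cut the function $v$, once and sharply, instead of the kernel. The Banach algebra inequality shows that the tails of $v$ contribute an operator of norm less than $\langle v\rangle$. The middle of $v$ contributes a compact operator. Equation (2) thus becomes a linear equation $A_vu=1$, where $A_v$ is invertible and depends affinely on $v$.

The invertibility argument uses neither the sign of $v$ nor the sign of $\rho$. This has two further benefits.

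- It gives a smooth vector field on an open set containing *all* of $\mathcal C$. The last step of the original proof [1, Theorem 7.5] assumes that $v_0$ is bounded away from zero.
- It removes the assumption $m<M$, which [1, §6] expected to be unnecessary.

The BV setting, the cone, the use of Helly's theorem and the reduction to an ODE are due to [1]. A splitting of $K_v$ into small, compact and limiting parts is suggested heuristically in [1, §8.2], in connection with the essential spectrum. Fourier transforming a collision operator is Bobylev's method [4]. The rank-one correction in Step 3 is the "fundamental matrix" device from Markov chains [5]. Tuning a parameter in a norm is also a familiar device, used for example in [6].

We use three textbook results.

- **Helly's theorem** [7, Ch. VIII]. A bounded sequence in $BV$ has a subsequence converging pointwise to an element of $BV$.
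- **The Fredholm alternative** [8, Theorem 6.6]. On a Banach space, if the sum of an invertible bounded operator and a compact operator is injective, then it has a bounded inverse.
- **The flow theorem** [9, Ch. IV]. A $C^\infty$ vector field on an open subset $U$ of a Banach space has a unique maximal integral curve $x\mapsto\Phi_x(v)$ through each $v\in U$. The domain $D\supset\{0\}\times U$ of $(x,v)\mapsto\Phi_x(v)$ is open in $\mathbb R\times U$. Each $\Phi_x$ is a $C^\infty$ diffeomorphism of $\{v:(x,v)\in D\}$ onto an open set, with inverse $\Phi_{-x}$.

## 3. Proof of the theorem

For $0<\varepsilon\le1$ we use on $BV$ the equivalent norm
$$\|f\|=\sup|f|+\varepsilon\operatorname{Var}f .$$
It has three elementary properties.

- $\|f_1f_2\|\le\|f_1\|\,\|f_2\|$, because $\operatorname{Var}(f_1f_2)\le\sup|f_1|\operatorname{Var}f_2+\sup|f_2|\operatorname{Var}f_1$.
- $\|f(a\,\cdot+b)\|\le\|f\|$ for all real $a,b$.
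- If $f_t(y)$ is measurable in $t$ and $\|f_t\|\le c(t)$ with $c$ integrable, then the pointwise integral satisfies $\|\int f_t\,dt\|\le\int c\,dt$. Indeed, $\|f\|$ is the supremum of the finite sums $|f(y)|+\varepsilon\sum_i|f(y_{i+1})-f(y_i)|$, and the bound holds for each such sum.

Both $T_vu$ and $G_vu$ are averages of products of affinely reparametrised copies of $v$ and $u$. Hence, for every $\varepsilon$,
$$\|T_vu\|\le\|v\|\,\|u\|,\qquad\|G_vu\|\le\|v\|\,\|u\|.\tag{4}$$

### Step 1. Compactness

*If $w\in BV$ vanishes outside $[-R,R]$, then $T_w$ is compact on $BV$.*

In the definition of $T_wu(y)$, integrate over $z=\tilde y$ instead of $p$. Then $\tilde p=(y-\rho z)/s$ and $p=sz-\rho\tilde p$, so
$$T_wu(y)=\frac1s\int u(z)\,(w\varphi_z)\Big(\frac{y-\rho z}{s}\Big)\,dz,\qquad \varphi_z(t)=\mathbf 1_{[-R,R]}(t)\,\gamma(sz-\rho t).$$
The function $\varphi_z$ rises from $0$ to its maximum $h(z)$ and then falls back to $0$. Thus $\|\varphi_z\|\le3h(z)$, and
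$$\|T_wu\|\le\frac{3\|w\|}{s}\int|u(z)|\,h(z)\,dz.\tag{5}$$
The function $h$ is integrable, since it is bounded and $h(z)\le\gamma(s|z|-R)$ for $s|z|\ge R$.

By Helly's theorem, a bounded sequence in $BV$ has a subsequence $u_n$ converging pointwise and boundedly to some $u\in BV$. By (5) and dominated convergence, $\|T_w(u_n-u)\|\to0$. So $T_w$ is compact.

### Step 2. Uniqueness

*Let $v\in\Omega$ and $u\in BV$. If $T_vu=\langle v\rangle u$ a.e. and $\langle u\rangle=0$, then $u=0$ a.e.*

For $f\in BV$, the function $\hat f(\xi)=\int e^{i\xi t}f(t)\gamma(t)\,dt$ is entire, and $\hat f(0)=\langle f\rangle$. Changing variables by the reflection gives, for all $v,u\in BV$,
$$\widehat{T_vu}(\xi)=\iint e^{i\xi(sp+\rho y)}v(p)u(y)\gamma(p)\gamma(y)\,dp\,dy=\hat v(s\xi)\,\hat u(\rho\xi).$$
In particular,
$$\langle T_vu\rangle=\langle v\rangle\langle u\rangle.\tag{6}$$

Under our hypotheses, $\hat v(s\xi)\hat u(\rho\xi)=\hat v(0)\hat u(\xi)$, with $\hat v(0)>0$ and $\hat u(0)=0$. Suppose $\hat u\not\equiv0$, and let $c\xi^n$, $n\ge1$, be its first nonzero Taylor term. Comparing coefficients of $\xi^n$ gives $\rho^n=1$, which is false. So $\hat u\equiv0$, and $u=0$ a.e.

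### Step 3. Proof of (a)

Define
$$A_vu=\langle v\rangle u-T_vu+\langle u\rangle\mathbf 1 .$$
By (6), $\langle A_vu\rangle=\langle u\rangle$. Therefore (2) is equivalent to $A_vu=\mathbf 1$.

Fix $v\in\Omega$. If $A_vu=0$, then $\langle u\rangle=0$ and $T_vu=\langle v\rangle u$. By Step 2, $u=0$ a.e., and hence $u=T_vu/\langle v\rangle=0$ everywhere. So $A_v$ is injective.

By the definition of $\Omega$, we can choose $R$ with $\sup_{|p|>R}|v(p)|<\langle v\rangle$. Put $w=v\mathbf 1_{[-R,R]}$, and then choose $\varepsilon$ so small that $\|v-w\|<\langle v\rangle$. Write
$$A_v=\big(\langle v\rangle I-T_{v-w}\big)+\big(\langle\cdot\rangle\mathbf 1-T_w\big).$$
The first operator is invertible by (4) and the Neumann series. The second is compact by Step 1. By the Fredholm alternative, $A_v$ has a bounded inverse. This conclusion does not depend on $\varepsilon$, and from now on we take $\varepsilon=1$.

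Thus $u_v=A_v^{-1}\mathbf 1$ is the unique solution of (2). By (4), the map $v\mapsto A_v$ is affine and continuous in operator norm. Operator inversion is $C^\infty$, so $v\mapsto u_v$ is $C^\infty$.

Finally, let $v\ge0$ and $u=u_v$. Then $\langle v\rangle|u|=|T_vu|\le T_v|u|$. By (6) the two sides have the same mean, so they agree a.e. Step 2, applied to $|u|-\langle|u|\rangle u$, shows that $u\ge0$ a.e. Hence $u=T_vu/\langle v\rangle\ge0$ everywhere.

### Step 4. Proof of (b)

Since $\operatorname{sign}\in BV$, part (a) and (4) show that
$$X(v)=\operatorname{sign}\cdot(G_vu_v-v)$$
is a $C^\infty$ vector field on $U$. Let $D$ be the domain of its flow. Give $\mathbb R\times BV$ the norm $\max(|x|,\|v\|)$, and set
$$x_{v_0}=\tfrac12\operatorname{dist}\big((0,v_0),\,(\mathbb R\times BV)\setminus D\big),\qquad V_{v_0}=\{v:\|v-v_0\|<x_{v_0}\}.$$
The number $x_{v_0}$ is positive because $D$ is open, and finite because $0\notin U$. It is a Lipschitz function of $v_0$. By construction $[0,x_{v_0}]\times V_{v_0}\subset D$, so the flow theorem gives the remaining assertions. ∎

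## 4. Complements

The proof is complete. We add a remark on conventions, a remark on positivity, and the application to prescribed incoming fluxes.

**Functions equal almost everywhere.** One may prefer to identify such functions, that is, to work in the closed subspace of right-continuous elements of $BV$. If $\rho\ne0$, then $G_vu$ is continuous by dominated convergence, because $u$ and $v$ have only countably many discontinuities. If $\rho=0$, then $u_v=v/\langle v\rangle$ and $X=0$. In both cases $X$ preserves right-continuity, so Step 4 applies unchanged in that subspace.

**Positivity.** With $U=\mathcal C^\circ$, the theorem gives solutions with $F>0$. They also have $g>0$, since $u_v=T_vu_v/\langle v\rangle$.

A comment following [1, Theorem 6.3] asserts positivity for all initial values in $\mathcal C$. This fails at some boundary points of the cone. Take $\rho\neq0$ and $v_0(p)=(p+1)^2e^{-p^2}\in\mathcal C$. Then $v_0(-1)=0$ and
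$$\partial_xv(-1,0)=-G_{v_0}u_{v_0}(-1)<0,$$
so the solution leaves $\mathcal C$ at once. A theorem for all of $\mathcal C$ must therefore allow signed $v$, as ours does.

For the physical problem, where the *incoming* flux is prescribed at each end, nonnegativity does hold for all data in the cone.

**Corollary.** *For each $b\in\mathcal C$ there are $r,\ell_0>0$ with the following property. For $0<\ell\le\ell_0$, the system (2)–(3) has exactly one solution on $[0,\ell]$ such that $\|v(\cdot,x)-b\|\le r$ for all $x$ and*
$$v(p,0)=b(p)\quad(p\ge0),\qquad v(p,\ell)=b(p)\quad(p<0).$$
*This solution has $v\ge0$ and $u\ge0$.*

*Proof.* Put $Q(v)=G_vu_v$. Choose a closed ball $N\subset\Omega$, with centre $b$ and radius $r>0$, on which the smooth map $Q$ is bounded and Lipschitz. The problem is equivalent to the following equation in $C([0,\ell],N)$:
$$v(x)=\mathbf 1_{p\ge0}\Big(e^{-x}b+\int_0^xe^{t-x}Q(v(t))\,dt\Big)+\mathbf 1_{p<0}\Big(e^{x-\ell}b+\int_x^\ell e^{x-t}Q(v(t))\,dt\Big).$$
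The right side is $b+O(\ell)$, uniformly in $v$ and $x$, and its Lipschitz constant in $v$ is $O(\ell)$. For small $\ell$ it is therefore a contraction of $C([0,\ell],N)$. By (a) it preserves nonnegativity. Iterating from $b$ shows that the fixed point is nonnegative, and then $u\ge0$ by (a). ∎

The corollary includes incoming Maxwellians $c_\pm e^{-\alpha_\pm p^2}$ at two different temperatures, a case left aside in [1, §8.4]. Equations (1) are invariant under a change of the unit of momentum, so we may assume $\alpha_\pm>1$. Then $b(\pm\infty)=0$, and so $b\in\mathcal C$. Like the theorem of [1], these results are local in $x$.
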